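# Two Budget Arms for Any Number of A/B Tests: Matching Bounds for First-Price Pacing Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

When advertisers have budgets, A/B tests on shared budgets are biased. The usual remedy gives each test its own slice of every budget, which limits how many tests a platform can run. We show that one split into two arms serves any number of tests in any first-price pacing market. The arms get equal budgets and unequal traffic, every test runs in both arms on shared budgets, and the estimator subtracts one naive revenue lift from the other. The target is the equilibrium effect of a launch, averaged over traffic levels within a factor $1\pm\sigma$ of the present one. If a treatment shifts spending by a fraction $\delta$, the bias is of order $\delta^2/\sigma$. This needs no submarkets, no smoothness and no bound on the number $n$ of buyers. For overlapping tests of arbitrary size, the sum of all biases is bounded independently of the number of tests. We give finite-sample confidence intervals and two matching lower bounds. Estimating arbitrarily many effects to accuracy $\varepsilon$ takes $\tilde\Theta(1/(\sigma\varepsilon))$ budget arms among deterministic designs. For mutually exclusive tests, the number of impressions per test jumps from a quantity free of $n$ to $n^{1-o(1)}$ at accuracy $\Theta(\delta^2/\sigma)$.

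## 1 Introduction

Advertising platforms want to run many experiments at once, and budgets stand in the way. Money that an advertiser spends on treated impressions is unavailable for control impressions, so an ordinary test can report a revenue gain that vanishes at launch. Budget splitting removes this bias (Basse et al., 2016; Liu et al., 2021). However, $K$ tests then need on the order of $K$ slices of each budget, and small slices do not behave like the full market.

Liao et al. (2025) identify this as the bottleneck of experimentation in ad markets. They note that overlapping tests appear to force a choice between interference and further splitting. Their solution clusters the advertisers and runs one test per cluster, and they correct the bias from shared impressions to first order in the amount of overlap. The guarantee requires nearly isolated submarkets and two regularity conditions. It concerns the submarkets, which then stand in for the whole market.

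This paper addresses the underlying question: *how much splitting do $K$ parallel tests require, if the goal is their effect on the whole market?* We answer it in the first-price pacing equilibrium (FPPE) model of Conitzer et al. (2022).

**Contributions:**

1. We give a two-arm design whose bias is second order in the size of the treatment, in every market and for any number of tests (Theorem 1).
2. We show that the biases of overlapping tests have a bounded sum, however large the treatments are and however they interact. The number of arms needed for a given accuracy therefore does not depend on $K$ (Theorem 2).
3. We give finite-sample error bounds and simultaneous confidence intervals that hold for every $n$ (Theorem 3).
4. We prove matching lower bounds. In the worst case, no deterministic design with fewer than about $K/\log K$ arms beats two arms by more than a constant factor (Theorem 4). No procedure beats the second-order error for exclusive tests without nearly $n$ impressions per test (Theorem 5).

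### 1.1 The Two-Arm Design in Practice

The platform splits every budget evenly between two arms and splits the traffic unevenly, say 60/40. Inside each arm it randomizes all tests across impressions and paces as usual. For each test it computes the naive lift in each arm's total revenue, subtracts the two, and divides by the difference in traffic. The estimator uses only the prices paid.

The reason for the subtraction is easiest to see without competition. An advertiser who exhausts her budget shows the same naive lift in both arms, so her contribution cancels. An unconstrained advertiser shows a lift proportional to traffic, so hers survives. Theorem 1 shows that the same subtraction also accounts for all competition among advertisers. Related work is discussed in Appendix C.

## 2 Review of FPPE Theory

**Notation.** There are $n$ buyers with budgets $b_i>0$, and $B=\sum_i b_i$. For $z\in\mathbb R^n$ we write $\|z\|^2=\sum_i z_i^2/b_i$. Logarithms are natural.

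**Limit FPPE.** A market consists of a law $P$ for the value vector $v\in[0,\bar v]^n$ of an impression and a traffic level $\lambda>0$. Under pacing multipliers $\beta\in(0,1]^n$, the price is $f(v,\beta)=\max_i\beta_iv_i$. Let $G_P(\beta)=\mathbb E_P f(v,\beta)$.

An *allocation rule* at $\beta$ divides each impression among its highest bidders in fractions $x_i$ that sum to one. Its *spend vector* is $y_i=\lambda\,\mathbb E_P[x_i\beta_iv_i]$.

**Definition 1.** An FPPE is a vector $\beta$ with an allocation rule whose spend vector $s$ satisfies $s_i\le b_i$ for all $i$, with equality whenever $\beta_i<1$.

**Finite FPPE.** A finite market is the special case in which $P$ is an empirical law.

**The Eisenberg–Gale program.** Define
$$F_{P,\lambda}(\beta)=\lambda G_P(\beta)-\sum_i b_i\log\beta_i,\qquad V_P(\lambda)=\min_{\beta\in(0,1]^n}F_{P,\lambda}(\beta).$$
We use one known fact about FPPE: it exists, and its multiplier vector $\beta_P(\lambda)$ is the unique minimizer of $F_{P,\lambda}$ (Conitzer et al., 2022; Gao and Kroer, 2023). Equilibrium revenue per impression is $r_P(\lambda)=G_P(\beta_P(\lambda))$.

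Earlier inference results assume two conditions. Smoothness (SMO) says that $G_P$ is twice continuously differentiable near the equilibrium. Strict complementary slackness (SCS) says that $s_i<b_i$ whenever $\beta_i=1$. None of our five theorems assumes either.

## 3 Parallel Tests as Cells of One Market

### 3.1 Tests and Their Effects

An impression $\theta$ receives an assignment $w$ from a finite set, independently of $\theta$. Its value vector is then $v(w,\theta)$, an arbitrary function of $w$. Test $k$ compares two *cells*, that is, two conditional laws $P_{k,1}$ and $P_{k,0}$ of the value vector. There are two standard cases.

- **Overlapping tests.** The assignment $w$ is uniform on $\{\pm1\}^K$. Cells 1 and 0 of test $k$ condition on $w_k=+1$ and $w_k=-1$. As usual, the other tests keep running in both cells.
- **Exclusive tests.** Here $w\in\{0,\dots,K\}$, and the cells of test $k$ condition on $w=k$ and $w=0$.

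The effect of launching treatment $k$ on the whole market, after all multipliers have readjusted, is
$$\Delta_k(\lambda)=r_{P_{k,1}}(\lambda)-r_{P_{k,0}}(\lambda).$$
Present traffic is $\lambda=1$. Fix $\sigma\in(0,\tfrac12]$ and let $\lambda_\pm=1\pm\sigma$. Our target is
$$\bar\Delta_k=\frac1{2\sigma}\int_{\lambda_-}^{\lambda_+}\Delta_k(\lambda)\,d\lambda ,$$
the expected effect when traffic after launch is uniform on $[\lambda_-,\lambda_+]$. Under SMO and SCS the averaging can be dropped (Proposition 1). In general it cannot (Section 5.2).

Some bounds involve one parameter of the market. Let $D\ge e$ satisfy $2\,\mathbb E_\theta v_i(w,\theta)\le Db_i$ for all $i$ and $w$, and put $\Lambda=\log D$. If $\beta_i<1$ in equilibrium, then $b_i\le\lambda\beta_i\mathbb Ev_i$. Hence all equilibrium multipliers at $\lambda\le2$ are at least $e^{-\Lambda}$, under any distribution of assignments.

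### 3.2 The Two Arms

Let $P$ be the law of the value vector while the tests are running. Arm $\pm$ receives half of each budget and a fraction $\lambda_\pm/2$ of the traffic. After rescaling, it is the market $(P,\lambda_\pm)$. Write $\beta^\pm$ and $s^\pm$ for its multipliers and spends.

Let $y^\pm_{k,c}$ be the spend vector of $(P_{k,c},\lambda_\pm)$ at $\beta^\pm$ under the arm's allocation rule. This is the spending observed in the cell, scaled up to the whole arm. The *size* $\delta_k$ of test $k$ is defined by
$$B\delta_k^2=\tfrac12\sum_{\pm}\ \max_{c\in\{0,1\}}\|y^\pm_{k,c}-s^\pm\|^2 .$$
If no buyer's spend in a cell differs from her spend in the arm by more than $\delta b_i$, then $\delta_k\le\delta$.

## 4 A Debiased Estimator and Its Properties

### 4.1 The Estimator and Its Bias

The naive lift per impression in an arm is $\tau_k^\pm=G_{P_{k,1}}(\beta^\pm)-G_{P_{k,0}}(\beta^\pm)$. Our estimator is
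$$T_k=\frac{\lambda_+\tau_k^+-\lambda_-\tau_k^-}{2\sigma}.$$

Two observations lead to it. The naive lift $\lambda\tau_k$ is a poor estimate of the effect on revenue, but it is a second-order estimate of the effect on the optimal value $V$. Revenue, in turn, is the derivative of $V$ with respect to traffic.

The error of the first approximation is bounded by the duality gap
$$\Gamma(\beta,y)=\sum_i\ \max_{0<\rho\le1/\beta_i}\{b_i\log\rho-y_i(\rho-1)\}.$$
With $\Gamma^\pm_{k,c}=\Gamma(\beta^\pm,y^\pm_{k,c})$, define the observable *certificate*
$$U_k=\frac1{2\sigma}\max\{\Gamma^+_{k,1}+\Gamma^-_{k,0},\ \Gamma^+_{k,0}+\Gamma^-_{k,1}\}.$$
Let $\kappa=\max\{1,4\log(1/\beta_{\min})\}$, where $\beta_{\min}$ is the smallest multiplier in the two arms. Note that $\kappa\le4\Lambda$.

**Theorem 1 (Analysis of bias).** *In every market and for every test,*
$$|T_k-\bar\Delta_k|\le U_k\le \frac{\kappa B\,\delta_k^2}{\sigma}.$$
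*The same holds if $y^\pm_{k,c}$ is computed with any other tie-breaking rule.*

The proof is in Appendix B.1. The bound involves neither $n$ nor $K$, nor the pattern of competition among buyers.

Under the classical conditions, the estimator is also correct to first order at the exact traffic level.

**Proposition 1.** *Let $P_0$ satisfy SMO and SCS at $\lambda=1$, and let $G_Q$ be twice continuously differentiable near $\beta_{P_0}(1)$. Run the arms on $P_0$, and compare the cells $(1-\pi)P_0+\pi Q$ and $P_0$. Then $T-\Delta(1)=o(\pi)$ as $(\pi,\sigma)\to0$.*

The proof is in Appendix B.2.

### 4.2 Interference Does Not Accumulate

Theorem 1 is useful when treatments are small. For overlapping tests, all but a few are small automatically.

**Theorem 2 (Total bias).** *For any number $K$ of overlapping tests in any market,*
$$\sum_{k=1}^K\delta_k^2\le2\Lambda\qquad\text{and}\qquad\sum_{k=1}^K|T_k-\bar\Delta_k|\le\sum_{k=1}^K U_k\le\frac{8\Lambda^2B}{\sigma}.$$
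*Consequently, for every $\varepsilon>0$, a two-stage design with at most $2+32\Lambda^2/(\sigma\varepsilon)$ arms estimates all $K$ effects to within $\varepsilon B$.*

The proof is in Appendix B.3. The second stage gives dedicated arms only to the tests whose certificate exceeds $\varepsilon B$.

No such bound holds for the ordinary test. Take one buyer with $b=1/4$ and $v=1+\tfrac12\operatorname{sign}\sum_kw_k$, where $K$ is odd. She exhausts her budget in every cell, so every true effect is zero. By (3) below, each naive lift is at least $B/\sqrt{2K}$, and the total bias is at least $B\sqrt{K/2}$.

### 4.3 Finite Markets and Inference

Consider overlapping tests with $t$ independent impressions. Arm $\pm$ receives $\lambda_\pm t/2$ of them, assumed to be an integer, and budgets $tb_i/2$. Let $p^\tau$ be the price of impression $\tau$, let $w^\tau$ be its assignment, and let $a^\tau=\pm1$ be its arm. The estimator is
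$$\widehat T_k=\frac2{\sigma t}\sum_{\tau=1}^t a^\tau w_k^\tau p^\tau .$$
Let $\widehat U_k$ be the certificate computed from the multipliers in use and from the realized cell spends multiplied by $4/t$.

**Theorem 3 (Finite-sample guarantees).**

1. *If each arm is in its finite FPPE, then for every $k$,*
$$\mathbb E|\widehat T_k-\bar\Delta_k|\le\frac1\sigma\Big(20\Lambda B\delta_k^2+\frac{64\Lambda n\bar v}{t}+\frac{2\bar v}{\sqrt t}\Big).$$
2. *Let each arm use any multiplier vector, possibly depending on all the data. With probability at least $1-\alpha$, for all $k$ simultaneously,*
$$|\widehat T_k-\bar\Delta_k|\le\widehat U_k+\frac1\sigma\Big(\frac{16\Lambda n\bar v}{t}+\bar v\sqrt{\frac{8\log(2K/\alpha)}{t}}\Big).$$

The proof is in Appendix B.4. The term $n/t$ is the price of thin budgets, and it does not grow with $K$. Giving each test its own arms would replace $t$ by $t/K$. Part 2 is a confidence interval for the effect itself, and it remains valid if pacing has not converged.

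## 5 Lower Bounds

### 5.1 The Number of Budget Arms

A *deterministic arm design* runs $L$ arms in sequence, each with budgets proportional to $b$. For each arm it chooses any traffic level and any distribution of $w$. It then observes, without noise, the equilibrium multipliers and the joint law of assignment, winner and price. Each choice, and each final estimate, is a function of the earlier observations. Ordinary budget splitting and the design of Theorem 2 are of this kind.

**Theorem 4 (Number of arms).** *Let $K\ge\sigma^{-2}$ be odd and let $L\le K/(8\log(8\sqrt K))$. For every deterministic arm design with $L$ arms, there is a market with $K$ overlapping tests in which one of its estimates is off by at least*
$$\frac{B}{400\,\sigma K}.$$
*In this market $D=6$, $\kappa\le2$, and $\delta_k^2\le1/(4K)$ for all $k$.*

The proof is in Appendix B.5. On these markets, Theorem 1 gives error at most $B/(2\sigma K)$ with two arms. So on the order of $K/\log K$ arms gain at most a constant factor.

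For $\varepsilon\le\sigma/800$, take the largest odd $K$ below $1/(400\sigma\varepsilon)$. Theorems 2 and 4 then show that, for any fixed $D\ge 6$, the number of arms needed to estimate arbitrarily many effects to within $\varepsilon B$ is $1/(\sigma\varepsilon)$, up to a logarithmic factor.

### 5.2 The Number of Impressions

Exclusive tests compete for impressions as well as for budgets. Suppose the control market $P_0$ is known, the arms run on $P_0$, and each test may treat $N$ impressions, a negligible share of traffic. A treatment has *size at most $\delta$* if $\delta_k\le\delta$ for some tie-breaking rule on treated impressions.

**Theorem 5 (Number of impressions).**

1. *Put $N/2$ impressions of each test in each arm, and replace the mean treated prices in $T_k$ by sample means. With probability at least $1-\alpha$, all treatments of size at most $\delta$ are estimated to within*
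$$\frac{\kappa B\delta^2}{\sigma}+\frac{\bar v}{\sigma}\sqrt{\frac{\log(2K/\alpha)}{N}}.$$
2. *For every $\gamma\in(0,1)$ and infinitely many $n$, there is a control market with $n$ buyers, $\bar v=1$, $B=\frac12$ and $\kappa\le2$ that has the following property. Let $0<\delta\le\sigma/4$. Consider any procedure that treats $N\le n^{1-\gamma}$ impressions. It may be randomized and adaptive, may inspect control values before treating, and sees all $n$ values of each treated impression. For some treatment of size at most $\delta$, with probability at least $1/3$ its error is at least*
$$\frac{B\delta^2}{200\,\sigma}.$$

The proof is in Appendix B.6. The constant $200$ does not depend on $\gamma$, so the threshold is sharp up to an absolute factor. Above it, the cost of a test is free of $n$. Below it, a test costs $n^{1-o(1)}$ impressions, almost one per advertiser.

The proof also shows why the target is averaged. With $\sigma=4\delta$, it yields two indistinguishable families of treatments whose effects differ by at least $B\delta/400$ on average over the window, and hence at some single traffic level. At that level, an error of first order in $\delta$ is unavoidable.

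## 6 Conclusion

In first-price pacing markets, the number of budget splits need not grow with the number of tests. Two arms with unequal traffic remove the first-order bias of all tests at once, and the remaining error is optimal in the two senses of Section 5.

Several questions remain open. Theorem 4 does not cover designs that choose their arms at random. Neither lower bound covers designs that assign treatments bidder by bidder, and Theorem 5 uses treatments whose affected buyers cannot be predicted from the control values. Finally, all our arguments rely on the Eisenberg–Gale program, so they do not apply to second-price auctions.

## A Technical Lemmas

### A.1 The Eisenberg–Gale Value

**Lemma 1.** *Let $P$ be a finite measure on value vectors.*

- *(a) $V_P(\lambda_+)-V_P(\lambda_-)=\int_{\lambda_-}^{\lambda_+}r_P(\lambda)\,d\lambda$.*
- *(b) For any $\beta\in(0,1]^n$ and any spend vector $y$ of $(P,\lambda)$ at $\beta$, we have $0\le F_{P,\lambda}(\beta)-V_P(\lambda)\le\Gamma(\beta,y)$.*
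- *(c) Suppose $s\le b$, with $s_i=b_i$ whenever $\beta_i<1$. Then for all $y\ge0$, $\Gamma(\beta,y)\le\max\{1,4\log(1/\min_i\beta_i)\}\,\|y-s\|^2$.*

*Proof.* (a) Evaluating $F_{P,\lambda'}$ at $\beta_P(\lambda)$ gives $V_P(\lambda')\le V_P(\lambda)+(\lambda'-\lambda)r_P(\lambda)$. So $r_P(\lambda)$ is a supergradient of the concave function $V_P$ at every $\lambda$, and the claim follows.

(b) Take any $\beta'\in(0,1]^n$ and set $\rho_i=\beta_i'/\beta_i$. Keeping the allocation fixed gives $\lambda G_P(\beta')\ge\sum_iy_i\rho_i$, while $\lambda G_P(\beta)=\sum_iy_i$. Hence
$$F_{P,\lambda}(\beta)-F_{P,\lambda}(\beta')\le\sum_i\{b_i\log\rho_i-y_i(\rho_i-1)\}\le\Gamma(\beta,y).$$

(c) Let $z=y_i/b_i$, and write the $i$-th summand of $\Gamma$ as $b_i\gamma_i$. Dropping the upper limit on $\rho$ gives
$$\gamma_i\le z-1-\log z,\qquad\text{and}\qquad z-1-\log z\le(z-1)^2\ \text{ for } z\ge\tfrac12. \tag{1}$$
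The second inequality holds because the difference of its two sides vanishes at $z=1$ and has derivative $(z-1)(2-1/z)$.

If $\beta_i=1$ and $z\le1$, then $\gamma_i=0$. If $\beta_i=1$ and $z>1$, then (1) and $s_i\le b_i$ give $b_i\gamma_i\le(y_i-s_i)^2/b_i$.

If $\beta_i<1$, then $s_i=b_i$, and (1) covers $z\ge\frac12$. For $z<\frac12$, the expression $\log\rho-z(\rho-1)$ is nonpositive for $\rho\le1$ and at most $\log\rho$ for $\rho\ge1$. So $\gamma_i\le\log(1/\beta_i)\le4\log(1/\beta_i)(z-1)^2$. ∎

### A.2 The Level-1 Inequality

This inequality is classical (see O'Donnell, 2014). We include its short proof.

**Lemma 2.** *Let $w$ be uniform on $\{\pm1\}^K$, and let $0\le\varphi(w)\le M$ have mean $s>0$. Then $\sum_k(\mathbb E[w_k\varphi])^2\le2s^2\log(M/s)$.*

*Proof.* Let $\mu$ have density $\varphi/s$ with respect to the uniform law, and let $u=\mathbb E_\mu w$. By Jensen's inequality and $\cosh x\le e^{x^2/2}$,
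$$e^{|u|^2}\le\mathbb E_\mu e^{\langle u,w\rangle}\le(M/s)\,e^{|u|^2/2}.$$
So $|u|^2\le2\log(M/s)$, and $u_k=\mathbb E[w_k\varphi]/s$. ∎

### A.3 Two Graphs with the Same Local Views

The construction follows the padding and lifting method of Kapralov et al. (2020). We prove the version we need.

Let $\operatorname{col}_0$ be constant on the vertices of a graph. Let $\operatorname{col}_{j+1}(u)$ be the multiset of the values of $\operatorname{col}_j$ on the neighborhood $\mathcal N(u)$. Thus $\operatorname{col}_1$ is the degree, and $\operatorname{col}_{j+1}$ determines $\operatorname{col}_j$. Call two graphs *$j$-equivalent* if their multisets of $\operatorname{col}_j$ values agree.

A graph has *load at most $\ell$* if every vertex can divide one unit among its neighbors so that no vertex receives more than $\ell$. Fix $\eta=1/200$.

**Lemma 3.** *For every $m\ge1$ there are $2m$-equivalent graphs $X$ and $X'$, on $n_0$ vertices each and of girth greater than $4m$, such that:*

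- *(i) $X$ has load at most $1+\eta$, and $X'$ has load at most $2+\eta$.*
- *(ii) Apart from at most $\eta n_0$ auxiliary vertices, $X'$ is a disjoint union of three-vertex paths. The ends of each path are adjacent only to its center and to auxiliary vertices.*

*Proof.* Start with $X$ equal to a four-vertex path plus a separate edge, and $X'$ equal to two three-vertex paths. Both have degrees $1,1,1,1,2,2$, so they are 1-equivalent. Their loads are at most $1$ and $2$.

*Padding.* Suppose the graphs are $j$-equivalent and have exactly two degrees $d<d'$, with $h$ vertices of degree $d$. Take $M$ disjoint copies of each graph. Add $d'-d$ auxiliary vertices, each adjacent to all $Mh$ vertices of degree $d$. Choose $M$ so that $Mh>d'$ and $(d'-d)/(Mh)\le\eta2^{-j}$. The new graphs again have exactly two degrees, $d'$ and $Mh$.

We claim that for $0\le i\le j$:

- the new $\operatorname{col}_{i+1}$ of an old vertex is a function of its old $\operatorname{col}_i$;
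- the new $\operatorname{col}_{i+1}$ of an added vertex is a constant;
- the function and the constant are the same for both graphs.

For $i=0$ this is the statement about degrees. Assume it for some $i<j$. For an old vertex, the old $\operatorname{col}_{i+1}$ determines the old $\operatorname{col}_i$ of its old neighbors and the number of its added neighbors. It therefore determines the new $\operatorname{col}_{i+2}$. For an added vertex, the new $\operatorname{col}_{i+2}$ is determined by the multiset of old $\operatorname{col}_i$ values on vertices of degree $d$. This multiset is the same in both graphs by $j$-equivalence. The claim follows, and the case $i=j$ shows that the new graphs are $(j+1)$-equivalent.

Let each added vertex spread its unit evenly. This raises the load by at most $\eta2^{-j}$, and the added vertices are at most an $\eta2^{-j}$ fraction of all vertices. Padding for $j=1,\dots,2m-1$ gives $2m$-equivalent graphs satisfying (i) and (ii).

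*Lifting.* For a graph with vertex set $W$ and edge set $E$, form the cover on $W\times\mathbb Z_2^E$ in which $(u,z)$ is adjacent to $(u',z+\mathbf 1_{uu'})$ for each $uu'\in E$. A cycle in the cover projects to a non-backtracking closed walk that uses every edge an even number of times. The edges of this walk contain a cycle, so the girth at least doubles.

The two graphs have equally many edges, so their covers have equally many sheets. Covers preserve colors, loads and property (ii). Repeat until the girth exceeds $4m$. ∎

**Lemma 4.** *Relabel the vertices of a graph uniformly at random, and draw $u_1,\dots,u_m$ independently and uniformly. The law of $(\mathcal N(u_1),\dots,\mathcal N(u_m))$ is the same for $X$ and $X'$.*

*Proof.* Because of the relabeling, this law is determined by the joint law of the numbers $A_S=|\bigcap_{j\in S}\mathcal N(u_j)|$ over nonempty $S\subseteq[m]$. These numbers are bounded, so it suffices to compare their mixed moments.

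We have $\mathbb E\prod_SA_S^{e_S}=\hom(H,X)/n_0^m$, where $\hom$ counts graph homomorphisms. Here $H$ has vertices $1,\dots,m$ and, for each $S$, a further $e_S$ vertices adjacent to the members of $S$. The count factors over the components of $H$.

Root a component at one of the vertices $1,\dots,m$. All its vertices lie within distance $2m-1$ of the root. So the number of homomorphisms that send the root to $u$ depends only on the rooted ball of radius $2m-1$ around $u$.

By the girth bound, this ball is a tree. It is determined by $\operatorname{col}_{2m}(u)$: the colors of a vertex's children are the colors of its neighbors with one copy of its parent's color removed. Summing over $u$ and using $2m$-equivalence gives the same count for $X$ and $X'$. ∎

## B Proofs

### B.1 Proof of Theorem 1

Let $e^\pm_c=F_{P_{k,c},\lambda_\pm}(\beta^\pm)-V_{P_{k,c}}(\lambda_\pm)$. The logarithmic terms cancel between the two cells, so
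$$\lambda_\pm\tau_k^\pm=V_{P_{k,1}}(\lambda_\pm)-V_{P_{k,0}}(\lambda_\pm)+e_1^\pm-e_0^\pm .$$
Subtract the two arms and apply Lemma 1(a) to each cell:
$$2\sigma(T_k-\bar\Delta_k)=(e_1^++e_0^-)-(e_0^++e_1^-). \tag{2}$$
By Lemma 1(b), $0\le e^\pm_c\le\Gamma^\pm_{k,c}$ for any tie-breaking rule. This gives $|T_k-\bar\Delta_k|\le U_k$. By Lemma 1(c), $\Gamma^\pm_{k,c}\le\kappa\|y^\pm_{k,c}-s^\pm\|^2$, which gives the second inequality. ∎

### B.2 Proof of Proposition 1

Fix the unpaced buyers at $\beta_i=1$, and consider the first-order conditions of the paced buyers in the market $((1-\pi)P_0+\pi Q,\lambda)$. At $(\pi,\lambda)=(0,1)$, their Jacobian dominates $\operatorname{Diag}(b_i/\beta_i^2)$, so it is positive definite. The implicit function theorem gives a $C^1$ solution $\beta(\pi,\lambda)$ nearby.

By SCS, this solution satisfies the remaining optimality conditions. It is therefore the equilibrium for small $\pi\ge0$ and $\lambda$ near 1.

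Let $V(\pi,\lambda)$ be the objective at this solution. Its partial derivatives are
$$\partial_\lambda V=((1-\pi)G_{P_0}+\pi G_Q)(\beta),\qquad\partial_\pi V=\lambda(G_Q-G_{P_0})(\beta).$$
Both are $C^1$, so $V$ is $C^2$. Let $\omega$ be its mixed partial derivative at $(0,1)$. Then
$$\Delta(1)=\partial_\lambda V(\pi,1)-\partial_\lambda V(0,1)=\pi\omega+o(\pi),$$
$$T=\pi\,\frac{\partial_\pi V(0,\lambda_+)-\partial_\pi V(0,\lambda_-)}{2\sigma}=\pi(\omega+o(1)).\qquad∎$$

### B.3 Proof of Theorem 2

Fix an arm, and let $\varphi_i(w)=\lambda\,\mathbb E_\theta[x_i\beta_iv_i(w,\theta)]$. Then $0\le\varphi_i\le Db_i$ and $\mathbb E\varphi_i=s_i\le b_i$. The two cells of test $k$ have spends $s+g_k$ and $s-g_k$, where $g_{k,i}=\mathbb E[w_k\varphi_i]$.

If $s_i=0$, then $g_{k,i}=0$ for all $k$. Otherwise put $z=s_i/b_i\in(0,1]$. Lemma 2 gives
$$\sum_k\frac{g_{k,i}^2}{b_i}\le2b_iz^2\log(D/z)\le2b_i\Lambda,$$
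because $z^2\log(D/z)$ is increasing on $(0,1]$ when $D\ge e$.

Summing over $i$ gives $\sum_k\|g_k\|^2\le2\Lambda B$ in each arm, and hence $\sum_k\delta_k^2\le2\Lambda$. Theorem 1 and $\kappa\le4\Lambda$ now bound $\sum_kU_k$.

At most $8\Lambda^2/(\sigma\varepsilon)$ tests have $U_k>\varepsilon B$. For each of them, run the four arms $(P_{k,c},\lambda_\pm)$. The multipliers and mean price of such an arm reveal $V_{P_{k,c}}(\lambda_\pm)$, so Lemma 1(a) gives $\bar\Delta_k$ exactly. For all other tests, report $T_k$. ∎

### B.4 Proof of Theorem 3

Fix $k$ and an arm. For $c\in\{0,1\}$, let
$$\widehat F_c(\beta)=\frac4t\sum_{\tau\text{ in this arm and cell }c}f(v^\tau,\beta)-\sum_ib_i\log\beta_i,\qquad\widehat V_c=\min_{\beta\in(0,1]^n}\widehat F_c(\beta).$$
This is an Eisenberg–Gale objective for a finite measure, so Lemma 1 applies to it. Its mean is $F_{P_{k,c},\lambda}(\beta)$. If $\hat\beta$ denotes the multipliers in use, then $2\sigma\widehat T_k$ is the difference between the two arms' values of $\widehat F_1(\hat\beta)-\widehat F_0(\hat\beta)$.

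For a fixed $\beta$ and a fixed allocation rule, the spend vector $\tilde y_c$ of this finite measure is a sum of independent terms in $[0,4\bar v/t]$. So
$$\operatorname{Var}(\tilde y_{c,i})\le\frac{4\bar v}{t}\,\mathbb E\tilde y_{c,i}. \tag{$*$}$$

**Part 1.** Let $\beta$ and $s$ be the arm's limit multipliers and spends, and compute $\tilde y_c$ with its limit allocation rule. Put $A_c=\widehat F_c(\hat\beta)-\widehat F_c(\beta)$.

The finite FPPE minimizes $(\widehat F_1+\widehat F_0)/2$, so $A_1+A_0\le0$. Lemma 1(b) gives $A_c\ge-\Gamma(\beta,\tilde y_c)$. Together these imply
$$|A_1-A_0|\le2\Gamma(\beta,\tilde y_1)+2\Gamma(\beta,\tilde y_0).$$
The means of $\tilde y_1$ and $\tilde y_0$ are $s+g_k$ and $s-g_k$, and they sum to at most $2b$. By Lemma 1(c) and $(*)$,
$$\mathbb E|A_1-A_0|\le8\Lambda\big(2\|g_k\|^2+8n\bar v/t\big).$$

Let $\widetilde T_k$ be $\widehat T_k$ with each price replaced by the price at the limit multipliers. Summing the last bound over the arms and dividing by $2\sigma$ gives
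$$\mathbb E|\widehat T_k-\widetilde T_k|\le\frac{16\Lambda B\delta_k^2+64\Lambda n\bar v/t}{\sigma}.$$
The variable $\widetilde T_k$ is a sum of independent terms, with mean $T_k$ and standard deviation at most $2\bar v/(\sigma\sqrt t)$. Adding the bound of Theorem 1 proves Part 1.

**Part 2.** Let $Z=(\widehat V_1^+-\widehat V_0^+)-(\widehat V_1^--\widehat V_0^-)$. The argument for (2), applied to the finite measures, gives $|\widehat T_k-Z/(2\sigma)|\le\widehat U_k$ for any multipliers.

Next we bound the bias of $Z$. Evaluate $\widehat F_c$ at the limit equilibrium of the cell market $(P_{k,c},\lambda)$. There it has mean $V_{P_{k,c}}(\lambda)$, and $\mathbb E\tilde y_c$ is that market's equilibrium spend vector. Lemma 1(b), Lemma 1(c) and $(*)$ give
$$0\le V_{P_{k,c}}(\lambda)-\mathbb E\widehat V_c\le16\Lambda n\bar v/t.$$
By Lemma 1(a), $|\mathbb EZ-2\sigma\bar\Delta_k|\le32\Lambda n\bar v/t$.

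Finally, adding an impression raises one $\widehat V_c$ by an amount in $[0,4\bar v/t]$. So replacing an impression changes $Z$ by at most $8\bar v/t$. McDiarmid's inequality gives
$$\mathbb P(|Z-\mathbb EZ|>z)\le2\exp\big(-tz^2/(32\bar v^2)\big).$$
A union bound over $k$ completes the proof. ∎

### B.5 Proof of Theorem 4

We run the design on a market without competition, and then add competition that none of its arms would have revealed.

**Step 1. The base market.** Index $n=2^K$ buyers by $\xi\in\{\pm1\}^K$, each with budget $1/n$, so that $B=1$. An impression picks a uniform buyer $\xi$. It is worth $h(\xi,w)=1+\frac12\operatorname{sign}\langle\xi,w\rangle$ to her and zero to the others.

The mean of $h(\xi,w)$ given $w_k=\pm1$ is $1\pm d\xi_k$. Standard bounds on the central binomial coefficient give
$$d=2^{-K}\binom{K-1}{(K-1)/2}\in\Big[\frac1{\sqrt{8K}},\frac1{2\sqrt K}\Big]. \tag{3}$$
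In particular $d\le\sigma/2$. In an arm with traffic $\lambda$ in which $h(\xi,\cdot)$ has mean $\bar h_\xi\in[\frac12,\frac32]$, the multiplier of $\xi$ is $\min\{1,1/(\lambda\bar h_\xi)\}$.

**Step 2. A coordinate that the arms miss.** Run the design on the base market. In each arm, the log-multipliers lie in an interval of length $\log3$. Cover this interval by at most $8\sqrt K$ half-open bins of width $d/2$. Let $S(\xi)$ list the bins of buyer $\xi$ in the $L$ arms.

For uniform $\xi$ the coordinates are independent, so mutual information and entropy satisfy
$$\sum_kI(\xi_k;S)\le H(S)\le L\log(8\sqrt K)\le K/8.$$
Choose $k$ with $I(\xi_k;S)\le1/8$. Pinsker's and Jensen's inequalities give $\mathbb E\big|\mathbb E[\xi_k\mid S]\big|\le1/2$.

We can therefore form at least $n/4$ disjoint pairs $(i,j)$ of buyers with the same $S$, where coordinate $k$ is $+1$ for $i$ and $-1$ for $j$.

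**Step 3. The second market.** For each pair, let $j$ value every impression of $i$ at $\rho=e^{-d/2}$ times $i$'s value. In each of the $L$ arms we have $\rho\beta_j<\beta_i$, so the new bids strictly lose. The equilibria and the observations are unchanged. Hence the design makes the same choices and reports the same estimates.

Both markets admit $D=6$. Under uniform $w$, all multipliers are equal and at least $2/3$, and the new bids lose. So $\kappa\le2$, and every test has size at most $d$.

**Step 4. The effects differ.** Since $d\le\sigma/2$, we have $\lambda_-(1+d)\le1\le\lambda_+(1-d)$. So in both cells of test $k$ in the base market, all multipliers equal $1$ at $\lambda_-$ and equal $1/(\lambda_+\bar h_\xi)$ at $\lambda_+$. The new bids lose at $\lambda_-$ in both cells, and at $\lambda_+$ in cell 0. These three values of $V$ are the same in the two markets.

It remains to consider cell 1 at $\lambda_+$. Fix an allocation, not necessarily to highest bidders, in which buyer $\xi$ obtains expected value $u_\xi/n$. Minimizing the resulting lower bound on $F$ over all $\beta>0$ gives
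$$V\ge\frac1n\sum_\xi\big(1+\log(\lambda_+u_\xi)\big).$$
In the base market equality holds with $u_\xi=\bar h_\xi$.

In the second market, give $j$ a share of $i$'s impressions such that $u_i=1+d/2$ and $u_j=1-d+\rho d/2$. Since $\rho\ge1-d/2$, we have $u_iu_j\ge1-d^2/2-d^3/8$. In the base market this product is $1-d^2$. Its logarithm therefore rises by at least $d^2/2-d^3/8\ge d^2/3$.

Summing over the pairs, $V$ rises by at least $d^2/12$. By Lemma 1(a), the two values of $\bar\Delta_k$ differ by at least $d^2/(24\sigma)\ge1/(192\sigma K)$. The common estimate is off by at least half of this in one of the markets. ∎

### B.6 Proof of Theorem 5

**Part 1.** The estimate has mean $T_k$. It is a constant plus a sum of $N$ independent terms, whose squared ranges add up to at most $(1+\sigma^2)\bar v^2/(\sigma^2N)$. Hoeffding's inequality, a union bound and Theorem 1 give the claim.

**Part 2.** Fix an integer $m\ge1/\gamma$, and take $X$, $X'$ and $n_0$ from Lemma 3. Let $n=Mn_0$ with $M$ large, and put $q=\delta/2$. Then $q\le\min\{\sigma/8,1/16\}$.

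**Step 1. The markets.** Every buyer has budget $1/(2n)$. Under control, the value vector is the $i$-th unit vector with probability $1/(2n)$ for each $i$, and is zero otherwise. Thus all multipliers equal $1$ in arm $-$ and $1/\lambda_+$ in arm $+$, and $\kappa\le2$.

Divide the buyers into $M$ blocks of size $n_0$. In the first family of treatments, place an independently and uniformly relabeled copy of $X$ on each block. In the second family, use $X'$.

The treatment leaves nonzero impressions unchanged. With probability $q$, it turns a zero impression into the indicator vector of $\mathcal N(u)$, for a uniform vertex $u$ of the whole graph. The treated objective satisfies
$$2n\,F(\beta)=\lambda\sum_i\beta_i+\lambda q\sum_u\max_{i\in\mathcal N(u)}\beta_i-\sum_i\log\beta_i. \tag{4}$$

Break ties as in Lemma 3(i), and let $\ell_i$ be the amount that vertex $i$ receives. These amounts have mean $1$ and are at most $2+\eta$. The treated spends are $y_i^\pm=s_i^\pm(1+q\ell_i)$, so
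$$\|y^\pm-s^\pm\|^2\le Bq^2(2+\eta)\le B\delta^2.$$
All these treatments therefore have size at most $\delta$.

**Step 2. The effects differ.** At $\lambda_-$ we have $y_i^-\le b_i$, because $q\ell_i\le\sigma$. So the multipliers stay at $1$, and $V(\lambda_-)=\lambda_-(1+q)/2$ in both families.

At $\lambda_+$, let $F^*$ be the value of $F$ at $\beta^+$. By (4), it is the same in both families. Put $\psi(z)=z-\log(1+z)$, so that $z^2/2-z^3/3\le\psi(z)\le z^2/2$ for $z\ge0$.

For $X$, Lemma 1(b) and (1) give
$$V(\lambda_+)\ge F^*-\sum_ib_i\psi(q\ell_i)\ge F^*-\tfrac12(1+\eta)Bq^2.$$

For $X'$, start from $\beta^+$ and multiply the multipliers of all centers and all auxiliary vertices by $\rho=1/(1+2q)$. We track the change in (4).

- By Lemma 3(ii), the maximum over $\mathcal N(u)$ is multiplied by $\rho$ whenever $u$ is the end of a path. Each path therefore contributes $(1+2q)(\rho-1)-\log\rho=-\psi(2q)\le-\frac{11}6q^2$.
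- Each auxiliary buyer contributes $\rho-1-\log\rho\le4q^2$, by (1).
- No other term increases.

There are at least $(1-\eta)n/3$ paths and at most $\eta n$ auxiliary vertices. Hence
$$V(\lambda_+)\le F^*-\Big(\tfrac{11}{18}(1-\eta)-4\eta\Big)Bq^2 .$$

With $\eta=1/200$, the two values of $V(\lambda_+)$ differ by at least $0.08\,Bq^2=B\delta^2/50$. By Lemma 1(a), the two values of $\bar\Delta$ differ by at least $B\delta^2/(100\sigma)$. Within each family, the effect does not depend on the relabelings.

**Step 3. The families are indistinguishable.** Control values are independent of the graph. Given the control value, a treated impression can be simulated from one independent draw of $\mathcal N(u)$ with $u$ uniform. So any procedure can be simulated from $N$ such draws.

The sequence of blocks in which the draws fall has the same law in both families. If no block receives more than $m$ draws, then Lemma 4 and the independence of the relabelings show that the draws have the same conditional law. The total variation distance between the families is thus at most
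$$M\binom N{m+1}M^{-(m+1)}\le n_0^m\,\frac{N^{m+1}}{n^m}\le n_0^m\,n^{-\gamma}.$$
This is at most $1/3$ for large $M$.

An estimate with error below $B\delta^2/(200\sigma)$ identifies the family. So for one of the families, the procedure misses this accuracy with probability at least $1/3$. The same then holds for some fixed choice of the relabelings. ∎

## C Related Work

**Pacing equilibrium.** Conitzer et al. (2022) introduced FPPE and its convex program, and Gao and Kroer (2023) treated a continuum of items. Liao and Kroer (2023, 2024) developed asymptotic inference for a single budget-split test with a fixed number of buyers. Liao et al. (2025) posed the problem of parallel tests and are our starting point. Their bias bound is $o(\alpha)$ in the share $\alpha$ of impressions contested across submarkets, and it concerns the separated submarkets. Ours concerns the whole market, allows any amount of overlap, and is governed by the size of the treatment.

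**Interference in A/B testing.** Overlapping tests are standard practice (Tang et al., 2010). Basse et al. (2016) and Liu et al. (2021) analyze the bias caused by shared budgets and its removal by splitting.

The closest idea to Theorem 1 is the shadow-price estimator of Bright et al. (2022). They use dual variables to obtain the first-order effect on the value of a matching program, and reach secondary metrics through complementary slackness. Our naive lift plays the same role for the Eisenberg–Gale value. The additional step here is that revenue is the derivative of that value in traffic, so a second arm replaces any knowledge of the program's structure.

Wager and Xu (2021) and Munro et al. (2021) recover local equilibrium effects from unit-level perturbations. They work in smooth markets of fixed dimension and estimate the relevant derivatives. Our design perturbs a single scalar, whatever the number of buyers.

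**Lower bounds.** Theorem 4 uses the resisting-oracle method of Nemirovski and Yudin (1983). The padding, lifting and disjoint-block scheme behind Theorem 5 is due to Kapralov et al. (2020), who used it to bound the number of edge samples needed to estimate a maximum matching. We adapt it to samples of whole neighborhoods with bounded loads. The bounded loads are what place the threshold at $\delta^2/\sigma$.
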